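\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}
\newcommand{\hh}{\widehat h}
\newcommand{\eps}{\epsilon}

\title{Randomly coloring bipartite graphs:\\ a nearly tight relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Glauber dynamics on the proper $k$-colorings of an $n$-vertex bipartite graph of maximal degree $\Delta$. For every $k\ge\Delta+2$, we show that the relaxation time is at most $nk/(k-\Delta)$, up to a factor polylogarithmic in $k/(k-\Delta)$. This matches a lower bound of Mizgerd. The previous upper bounds were an unspecified polynomial in $\Delta$, or exponential in $(k/(k-\Delta))^2$, times $n$.
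\end{abstract}

\section{Introduction}

A proper $k$-coloring of a graph gives each vertex one of $k$ colors so that the two ends of every edge differ. The standard way to sample one is the \emph{Glauber dynamics}, which repeatedly picks a random vertex and gives it a random color that none of its neighbors has. On a graph of maximal degree $\Delta$, this chain is ergodic as soon as $k\ge\Delta+2$.

Jerrum~\cite{Jerrum} proved rapid mixing for $k>2\Delta$, and it was long conjectured that $\Delta+2$ colors are enough. For many years, results close to this threshold required extra structure, such as large girth~\cite{HV} or bounded treewidth~\cite{Vardi}. Mizgerd~\cite{Miz} recently proved the conjecture, bounding the relaxation time (the inverse of the spectral gap) by $n\Delta^{O(1)}$. Independently, Boban et al.~\cite{Boban} proved $O(n\log n)$ mixing when $k\ge(1+\eps)\Delta$, for fixed $\eps>0$ and large $\Delta$.

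It remains to find out how fast the chain really is. The natural parameter is
\[
r=\frac{k}{k-\Delta},
\]
the inverse of the relative distance to the threshold. Mizgerd constructed bipartite graphs whose relaxation time is $\Omega(nr)$, so the chain does slow down near the threshold. The known upper bounds are far from this. The exponent in $n\Delta^{O(1)}$ is an unspecified constant, and the proof in~\cite{Boban} gives a bound of order $ne^{r(r+1)}$, provided that $\Delta$ is large in terms of $r$.

\subsection{Results}

We show that on bipartite graphs the lower bound is the truth, up to logarithmic factors and for all admissible $k$ and $\Delta$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $G$ be a bipartite graph with $n$ vertices and maximal degree at most $\Delta$, where $\Delta\ge1$. Let $k\ge\Delta+2$ and $r=k/(k-\Delta)$. Then the Glauber dynamics on the proper $k$-colorings of $G$ has relaxation time
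\[
\trel\le C\,n\,r\,(1+\ln r)^{C}.
\]
\end{theorem}

There is no assumption on the girth, on codegrees, or on the size of $\Delta$. Combining the theorem with the lower bound (Theorem~\ref{thm:miz} below) gives the following.

\begin{corollary}\label{cor:tight}
Let $k\ge\Delta+2$ and $n\ge2\lceil4kr^2\rceil$. The largest relaxation time of an $n$-vertex bipartite graph of maximal degree at most $\Delta$ is $nr$, up to a factor polylogarithmic in $r$. In particular, it is $\widetilde\Theta(n\Delta)$ for $k=\Delta+2$, and $\widetilde\Theta(n/\eps)$ for $k=(1+\eps)\Delta$ with $\eps\le1$. The hidden factors do not depend on $n$.
\end{corollary}

Table~\ref{table1} compares this with earlier bounds. We do not prove the theorem for non-bipartite graphs, and we do not remove the logarithmic factor. Section~\ref{sec:alg} discusses these limits.

\begin{table}[t]
\centering\small
\caption{Bounds on the relaxation time for sampling $k$-colorings.}\label{table1}
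\medskip
\begin{tabular}{llllll}
\hline
Degree & Graph family & Colors & Dynamics & Relaxation time & Reference\\
\hline
any & treewidth $O(1)$ & $(1+\eps)\Delta$ & Single-Flaw & $n^{O_\eps(1)}$ & \cite{Vardi}\\
$\ge\Delta_0(\eps)$ & girth $\ge5$ & $(1+\eps)\Delta$ & Glauber & $O_\eps(n)$ & \cite{CL}\\
$\ge\Delta_0(\eps)$ & any & $(1+1/e+\eps)\Delta$ & Glauber & $O_\eps(n)$ & \cite{Yang}\\
$\ge\Delta_0(\eps)$ & any & $(1+\eps)\Delta$ & Glauber & $ne^{O(r^2)}$ & \cite{Boban}\\
any & any & $\ge\Delta+2$ & Glauber & $n\Delta^{O(1)}$ & \cite{Miz}\\
any & bipartite (worst case) & $\ge\Delta+2$ & Glauber & $\Omega(nr)$ & \cite{Miz}\\
\hline
any & bipartite & $\ge\Delta+2$ & Glauber & $nr\operatorname{polylog}(r)$ & Here\\
\hline
\end{tabular}
\end{table}

\subsection{Techniques}

Our starting point is the \emph{tree dynamics} of Mizgerd~\cite{Miz}. It exchanges the two colors on a two-colored component $T$ at rate about $1/|T|$, provided that $T$ is a tree. He proves that its spectral gap has the optimal order, by summing an inequality for three colors over all triples of colors. The loss in his bound comes from comparing this chain with the Glauber dynamics.

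It is natural to make the comparison one scale at a time. Let $\lambda_M$ be the normalized gap when only trees of size at most $M$ may be flipped. One expects $\lambda_M$ to be at least of order $1/r$ once $M$ is of order $r$, and for constant $M$ the chain resembles the Glauber dynamics. However, losing a constant factor each time $M$ is halved costs a power of $r$ in total. A tight bound needs a loss that tends to $1$. We show that
\[
\lambda_{2M}\le\Big(1+\frac{O(1)}{\ln M}\Big)\lambda_M\qquad\text{whenever }\lambda_M\le1/M .
\]

The proof has three ingredients. First, we average out one side $B$ of the graph, so that its vertices do not count towards the size of a tree. In this setting the three-color inequality holds with a remainder. Cutting a tree at a vertex of $B$ of degree two leaves two pieces, and the remainder measures how much the gradient per unit size differs between the tree and its pieces.

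Second, we test the slowest eigenfunction of the truncated chain against two untruncated chains. One uses the true sizes. In the other, a random set of vertices of density about $1/M$ is made heavier by $M$. This rarely affects a small tree, so both remainders are small. But it changes the size of a large tree by a constant factor while leaving most small pieces alone, so a large tree cannot agree with its pieces in both chains. Large trees that can be cut in many places therefore carry little energy.

Third, we show that the relevant trees can be cut in many places. A typical vertex of a large tree lies behind $\Omega(\ln M)$ cuts. This is false for individual trees, such as stars. We prove it on average by pruning small branches.

\subsection{Related work}

Chains that flip two-colored components go back to Wang, Swendsen and Koteck\'y~\cite{WSK}. Vigoda~\cite{Vigoda} used size-dependent rates to reach $11\Delta/6$ colors, and Carlson and Vigoda~\cite{CV} improved the constant to $1.809$. Bounds on the typical number of available colors were introduced by Dyer and Frieze~\cite{DF}. Vardi~\cite{Vardi} reached $(1+\eps)\Delta$ colors for bounded treewidth by routing a multicommodity flow through colorings with one flaw. Several recent papers bound the gap by squaring the generator~\cite{CL,Yang,Boban}. According to~\cite{Miz}, Shao and Shi independently proved the $\Delta+2$ conjecture and a similar lower bound.

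We rely most on~\cite{Miz}. The tree dynamics, its Fourier description, the three-color inequality and the summation over triples are all due to Mizgerd. So are two operations that we use: deleting a vertex of degree two while possibly identifying its neighbors, and splitting a tree by recoloring one vertex. His comparison also perturbs the chain at random, by marking vertices. What we add is the remainder term, its use with two choices of masses, and the logarithmic count of cuts.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $s=k-\Delta\ge2$. The sides of $G$ are $A$ and $B$, and $|T|_A=|T\cap A|$. The notation $x\lesssim y$ means $x\le Cy$ for an absolute constant $C$.

\subsection{Colorings}

All colorings are proper. Expectations, norms and inner products refer to the uniform distribution $\mu$ on colorings. A color is \emph{available} at $v$ if no neighbor of $v$ has it. The number of available colors is $\kappa_v\ge2$. We write $\sigma^{v\to c}$ for $\sigma$ with $v$ recolored $c$. Given the restriction $\sigma_A$, the colors on $B$ are independent and uniform on the available sets.

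\begin{obs}\label{obs:missing}
Suppose that at most $dk$ vertices get independent random colors, and each takes any given color with probability at most $1/2$. Then all but $dk/t$ of the colors are unused with probability at least $4^{-t}$.
\end{obs}
\begin{proof}
All but $dk/t$ colors are used at most $t$ times in expectation, and $1-p\ge4^{-p}$ for $0\le p\le1/2$.
\end{proof}

\subsection{Markov chains and relaxation times}

Let $P_v$ be the conditional expectation given all colors except that of $v$. The Glauber dynamics has the positive semidefinite transition matrix $\frac1n\sum_vP_v$. Its relaxation time is
\[
\trel=n\,\sup_f\frac{\Var f}{\D(f)},\qquad\text{where }\D(f)=\sum_v\|f-P_vf\|^2 .
\]

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{Miz}}]\label{thm:miz}
Let $\Delta\ge1$ and $k\ge\Delta+2$. Every $n$-vertex graph of maximal degree at most $\Delta$ has $\trel\le Cn\Delta^C$, for an absolute constant $C$. For every $n\ge2\lceil4k^3/(k-\Delta)^2\rceil$, some such graph is bipartite and has $\trel\gtrsim nr$.
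\end{theorem}

By the first part, Theorem~\ref{thm:main} holds for bounded $k$. \emph{From now on we assume that $k$ is larger than a suitable absolute constant.}

\subsection{Two-colored components}

The following definitions apply to $G$, and also to bipartite multigraphs in which some vertices are \emph{marked}. No vertex of $G$ is marked.

Let $\alpha=\{a,b\}$ with $a<b$. The \emph{$\alpha$-components} of a coloring $\sigma$ are the components of the subgraph induced by $\sigma^{-1}(\alpha)$. A component is a \emph{tree} if it has no marked vertex and no cycle, where two parallel edges count as a cycle. \emph{Flipping} a component exchanges $a$ and $b$ on it. The colorings reachable from $\sigma$ by such flips form its \emph{$\alpha$-cube}.

Set $\chi_T=1$ if the component $T$ has $a$ on side $A$ and $b$ on side $B$, and $\chi_T=-1$ otherwise. On each cube, a function $f$ has an expansion
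\[
f=\sum_S\widehat f(S)\chi_S,\qquad\chi_S=\prod_{T\in S}\chi_T,
\]
over the sets $S$ of components. The coefficients depend on $\alpha$ and on the cube, which we usually leave out of the notation.

Give each vertex a \emph{mass} $m_v\ge0$, and let $m(T)=\sum_{v\in T}m_v$. Let $m(S)$ be the least mass of a tree in $S$, with $m(S)=\infty$ if there is none, and let $T_S$ be a tree attaining it. We call $S$ \emph{active} if $0<m(S)<\infty$. The operator $L_\alpha$ multiplies $\chi_S$ by $1/m(S)$ if $S$ is active, and by $0$ otherwise. For a quantity $F$ depending on $(\sigma,\alpha,S)$, we write
\[
\Su[F]=\sum_\alpha\E\sum_{S\text{ active}}F .
\]
In a multigraph $H$, the \emph{slack} of a vertex set $T$ is $\slk(T)=\sum_{v\in T}(3-\deg_Hv)/2$. We use the bipartite case of the three-color inequality.

\begin{theorem}[{\cite[Observation 2.3 and Proposition 2.4]{Miz}}]\label{thm:three}
Let $H$ be a bipartite multigraph with any marks and any positive masses. Break ties in the choice of $T_S$ in favor of larger slack. Then every function $f$ on the $3$-colorings of $H$ satisfies
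\[
\Big\|\sum_\alpha L_\alpha f\Big\|^2\ge\Su\Big[\slk(T_S)\frac{\widehat f(S)^2}{m(S)^2}\Big].
\]
\end{theorem}

Finally, we record what happens when a tree is cut. Let $Q$ be an $\alpha$-cube, let $T\in S$ be a tree, and let $c\notin\alpha$ be available at $y\in T$. Suppose that $T-y$ has $d+1\ge1$ components, which we call \emph{pieces}. Recoloring $y$ with $c$ maps $Q$ into a cube $Q'$ with $|Q'|=2^d|Q|$. A \emph{successor} of $S$ is a set $S'$ obtained by replacing $T$ with an odd number of pieces. The triple $(Q',S',y)$ determines $(Q,S,c)$.

\begin{obs}\label{obs:cut}
For a function $f$, let $f^*(\sigma)=f(\sigma^{y\to c})$ on $Q$. Then
\[
|Q|\,\widehat{f^*}(S)^2\le|Q'|\sum_{S'}\widehat f(S')^2,
\]
where the sum is over the successors of $S$ and the coefficients on the right are taken on $Q'$.
\end{obs}
\begin{proof}
On the image of $Q$, every piece has sign $\chi_T$. Hence $\widehat{f^*}(S)=\sum_{S'}\widehat f(S')$. Apply Cauchy--Schwarz to these $2^d$ terms.
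\end{proof}

\section{Truncated tree dynamics}

Set $m_z=0$ for $z\in B$. For $u\in A$, choose masses $m_u\in(1,2)$ that, together with $1$, are linearly independent over the rationals. Distinct subsets of $A$ then have distinct masses, and this remains true if integers are added to the masses.

A set $S$ has $m(S)=0$ exactly when it contains a component that is a single vertex of $B$. We call such vertices and such sets \emph{loose}. Throughout, $h$ is a function of $\sigma_A$ alone, so $\hh(S)=0$ for loose $S$.

For an integer $M\ge2$, let $L^M_\alpha$ agree with $L_\alpha$ on the sets with $m(S)\le M$ and vanish on the others. Define
\[
\En_M(h)=\sum_\alpha\langle h,L_\alpha^Mh\rangle=\Su\Big[\frac{\hh(S)^2}{m(S)}\mathbf 1_{m(S)\le M}\Big],
\qquad
\lambda_M=\min_h\frac{\En_M(h)}{k\Var h}.
\]
Our main lemma says that a minimizer has little weight on larger trees.

\begin{lemma}\label{lemma:main}
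There are absolute constants $M_0$ and $C_1$ such that the following holds. Let $M\ge M_0$, let $h$ attain $\lambda_M$, and put
\[
\En=\En_M(h),\qquad X=\Su\Big[\frac{\hh(S)^2}{m(S)^2}\mathbf 1_{m(S)>M}\Big].
\]
Then $\ \En/r+X\ln M\le C_1(\lambda_M+1/M)\,\En$.
\end{lemma}

We also need to compare flips of bounded mass with single-site updates.

\begin{lemma}\label{lem:compare}
For every $M$ there is a constant $C_M$, depending only on $M$, such that $\En_M(h)\le C_M\,k\,\D(f)$ whenever $h=\E[f\mid\sigma_A]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\En_M(h)=0$, then $h$ is invariant under Glauber moves and so is constant. Hence $\En>0$ in Lemma~\ref{lemma:main}, and the lemma gives $\lambda_M\ge1/M$ once $M\ge\max(M_0,2C_1r)$.

Let $M_j=2^jM_0$, and let $J$ be the least index with $\lambda_{M_J}\ge1/M_J$. Then $M_J\lesssim r$. For $M=M_j$ with $j<J$, the lemma gives $X\le2C_1\En/(M\ln M)$. Since $\En_{2M}(h)\le\En+2MX$, we obtain
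\[
\lambda_{M_{j+1}}\le\Big(1+\frac{4C_1}{\ln M_j}\Big)\lambda_{M_j}.
\]
The product of these factors is at most $(J+1)^{O(1)}$. Therefore $1/\lambda_{M_0}\lesssim r(1+\ln r)^{O(1)}$.

Now let $f$ be any function and $h=\E[f\mid\sigma_A]$. The colors on $B$ are conditionally independent, so $\|f-h\|^2\le\D(f)$ by the Efron--Stein inequality. By Lemma~\ref{lem:compare},
\[
\Var f\le\D(f)+\frac{\En_{M_0}(h)}{k\lambda_{M_0}}\le\Big(1+\frac{C_{M_0}}{\lambda_{M_0}}\Big)\D(f).\qedhere
\]
\end{proof}

\subsection{The three-color inequality with a remainder}

In this subsection there are three colors, and $H$ is a bipartite multigraph with sides $A$ and $B$. Only vertices of $A$ may be marked. The masses are zero on $B$ and positive on $A$, and distinct subsets of $A$ have distinct masses.

Let $\Pi_\alpha$ be the projection onto the span of the $\chi_S$ with $S$ loose. Let $\Lambda_\alpha$ multiply each such $\chi_S$ by the largest slack of a loose vertex in $S$, and the other $\chi_S$ by zero. Write $L$, $\Pi$ and $\Lambda$ for the sums over the three pairs, and let $\mathcal B(h)=\Su[\slk(T_S)\hh(S)^2/m(S)^2]$.

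A \emph{joint} of a tree $T$ is a vertex $z\in T\cap B$ with exactly two neighbors in $T$. Suppose that $T\in S$ and that $z$ can be given a color outside $\alpha$. This leaves two pieces. For a piece $T'$, let $S'$ be the successor of $S$ that contains it. Define
\begin{equation}\label{eq:rem}
R(S,z)=\sum_{T':\ m(T')<m(S-T)}\frac{m(T')}{m(T)}\left(\frac{\hh(S')}{m(T')}-\mathbf 1_{T=T_S}\frac{\hh(S)}{m(T)}\right)^2 .
\end{equation}
Let $R_H=\Su[\sum_zR(S,z)]$, where $z$ runs over the joints of trees in $S$ with $\deg_Hz=2$.

\begin{lemma}\label{lem:rem}
For every function $h$ of $\sigma_A$ and every function $\varphi$,
\[
\|Lh+\Pi\varphi\|^2\ge\mathcal B(h)+\langle\varphi,\Lambda\varphi\rangle+R_H .
\]
\end{lemma}

\begin{proof}
Give the vertices of $B$ mass $\eps$, apply Theorem~\ref{thm:three} to $h+\eps\varphi$, and let $\eps\to0$. This shows that
\begin{equation}\label{eq:limit}
\mathcal Q(h,\varphi):=\|Lh+\Pi\varphi\|^2-\mathcal B(h)-\langle\varphi,\Lambda\varphi\rangle\ge0 .
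\end{equation}

\textbf{Reductions.} Consider the space of functions that ignore the vertices of $B$ of degree at most one. It contains $Lh$, and it is preserved by the self-adjoint operators $\Pi$ and $\Lambda$. If $\varphi_1$ is the projection of $\varphi$ onto this space, then $\mathcal Q(h,\varphi)=\mathcal Q(h,\varphi_1)+\mathcal Q(0,\varphi-\varphi_1)$. By~\eqref{eq:limit}, we may assume that $\varphi=\varphi_1$.

Let $B_2$ be the set of vertices of $B$ of degree two, and let $\psi$ be the average of $\varphi$ over their colors. Given $\sigma_A$, each vertex of $B$ of degree at least two has one or two available colors. Expand $\varphi$ in the Walsh basis of these binary choices. Both $\Pi$ and $\Lambda$ are diagonal in this basis. On a basis function that involves a vertex of $B_2$, the eigenvalue of $\Pi$ is some $i\in\{1,2,3\}$, and that of $\Lambda$ is at most $i/2\le i^2/2$. So with $\zeta=\Pi(\varphi-\psi)$, we have $\langle\varphi,\Lambda\varphi\rangle\le\langle\psi,\Lambda\psi\rangle+\frac12\|\zeta\|^2$.

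It therefore suffices to prove
\begin{equation}\label{eq:ind}
\|Lh+\Pi\psi+\zeta\|^2-\tfrac12\|\zeta\|^2\ge\mathcal B(h)+\langle\psi,\Lambda\psi\rangle+R_H
\end{equation}
for every $\psi$ that ignores the vertices of $B$ of degree at most two, and every $\zeta$ whose average over the colors of $B_2$ is zero. We use induction on $|B_2|$, and replace expectations by sums over colorings. If $B_2=\emptyset$, then~\eqref{eq:ind} is~\eqref{eq:limit}.

\textbf{Removing a vertex.} Let $z\in B_2$ have neighbors $x$ and $y$. Let $H_0=H-z$. Obtain $H_1$ from $H_0$ by identifying $x$ and $y$, adding their masses and keeping all edges and marks. If $x=y$, obtain $H_1$ by marking $x$ instead. We use superscripts $0$ and $1$ for these graphs.

The colorings of $H_1$ are the colorings of $H_0$ with $\sigma(x)=\sigma(y)$. These have two extensions to $z$, and the others have one. Hence, for a function that ignores $z$, the sum over colorings of $H$ equals the sum for $H_0$ plus the sum for $H_1$. This applies to $\langle\psi,\Lambda\psi\rangle$.

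Moreover, $R_H=R_{H_0}+R_{H_1}+R_z$, where $R_z$ collects the terms of $R_H$ with joint $z$. Indeed, fix $\alpha$. If $\sigma(x)=\sigma(y)\in\alpha$, the extension with $\sigma(z)\in\alpha$ has the $\alpha$-components of $H_1$, and the other extension has those of $H_0$. In all other cases, $z$ has no effect on how the vertices of $A$ are connected or on which of their components are trees.

\textbf{The left side.} Write $\zeta=\zeta'+\zeta''$ with $\zeta'=P_z\zeta$. We apply the induction hypothesis to $H_0$ and $H_1$ with $\zeta'$. Let $u=L^0h+\Pi\psi+\zeta'$, and let $D_\alpha=L_\alpha^1h-L_\alpha^0h$ on the colorings with $\sigma(x)=\sigma(y)\in\alpha$.

If $\sigma(x)\ne\sigma(y)$, then $Lh+\Pi\psi+\zeta=u$ and $\zeta''=0$. If $\sigma(x)=\sigma(y)=a$ and the other colors are $b,c$, then $\zeta''=\pm t$ for some $t$. The function $Lh+\Pi\psi+\zeta$ takes the values $u+D_{ab}+t$ and $u+D_{ac}-t$ on the two extensions, and its counterpart on $H_1$ equals $u+D_{ab}+D_{ac}$. We have
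\begin{multline*}
(u+D_{ab}+t)^2+(u+D_{ac}-t)^2-t^2-u^2-(u+D_{ab}+D_{ac})^2\\
=(t+D_{ab}-D_{ac})^2-D_{ab}^2-D_{ac}^2 .
\end{multline*}
So the left side of~\eqref{eq:ind} is at least the sum of the left sides for $H_0$ and $H_1$, minus $\sum_\alpha\|D_\alpha\|^2$. It remains to show that
\begin{equation}\label{eq:B}
\mathcal B^0(h)+\mathcal B^1(h)-\mathcal B(h)-\sum_\alpha\|D_\alpha\|^2\ge R_z .
\end{equation}

\textbf{The right side.} Fix $\alpha$ and an $\alpha$-cube $Q$ of $H_0$. We check~\eqref{eq:B} for the colorings that restrict to $Q$. If neither $x$ nor $y$ has a color in $\alpha$, both sides vanish. The same is true if exactly one does. Then $z$ is a leaf of that vertex's component, and its slack $1/2$ makes up for the extra edge.

Suppose that $x$ and $y$ lie in one component $T$. If $\sigma(z)\in\alpha$, this component is not a tree in $H$, nor is it in $H_1$, and these contributions cancel. If $\sigma(z)\notin\alpha$, the slack of $T$ is smaller by $1$ in $H$ than in $H_0$. So each $S$ with $T_S=T$ gains $(\hh(S)/m(T))^2$ per coloring. These are the only sets on which $D_\alpha$ has a nonzero coefficient, and that coefficient is $\hh(S)(1/m(S-T)-1/m(T))$. Its square is at most the gain.

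Finally, suppose that $x$ and $y$ lie in distinct components $T_1,T_2$. Let $m_i$ be the mass of $T_i$ if it is a tree, and $\infty$ otherwise. Fix a set $S_0$ of other components that is not loose, and let $m_0=m(S_0)$. Let $f_1,f_2,f_{12}$ be the coefficients of $h$ at $S_0+T_1$, $S_0+T_2$ and $S_0+T_1+T_2$. With $m_{12}=\min(m_1,m_2)$, put
\[
p_i=\frac{f_i}{m_i}\mathbf 1_{m_i<m_0}\quad(i\in\{1,2,12\}),\qquad
p=\frac{f_1+f_2}{m_1+m_2}\mathbf 1_{m_1+m_2<m_0}.
\]
On the $|Q|$ colorings with $\sigma(z)\notin\alpha$, each $T_i$ has slack smaller by $1/2$ in $H$ than in $H_0$. On the $|Q|/2$ colorings with $\sigma(z)\in\alpha$, the merged component has slack larger by $1$ in $H$ than in $H_1$. The contribution of $S_0$ to the left side of~\eqref{eq:B} is thus $|Q|/2$ times
\[
(p_{12}^2-d_0^2)+(p_1^2+p_2^2-p^2-d_1^2),
\]
where $d_0$ and $d_1$ are the coefficients of $D_\alpha$ at $S_0$ and at $S_0$ plus the merged component. Since $d_0=f_{12}(1/m_0-1/\min(m_{12},m_0))$, the first bracket is nonnegative. For the second there are two cases.

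If $m_1+m_2<m_0$, let $t_i=m_i/(m_1+m_2)$. Then $p=t_1p_1+t_2p_2$ and $d_1=-t_2p_1-t_1p_2$. The bracket equals
\[
2t_1t_2(p_1-p_2)^2=2t_1(p_1-p)^2+2t_2(p_2-p)^2 .
\]
Otherwise, let $t_i=m_i/m_0$ if $m_i<m_0$, and $t_i=1$ if not. Then $p=0$, $t_1+t_2\ge1$, and $d_1=-(1-t_1)p_1-(1-t_2)p_2$. By Cauchy--Schwarz, the bracket is at least $t_1p_1^2+t_2p_2^2$.

In both cases the bracket is nonnegative. When $T_1$ and $T_2$ are trees, it is at least the corresponding term~\eqref{eq:rem}. This proves~\eqref{eq:B}.
\end{proof}

\subsection{Two choices of masses}

We return to $G$. Let $M,h,\En,X$ be as in Lemma~\ref{lemma:main}, with $\E h=0$. We use the weight
\[
w(T)=\frac1{m(T)\max(m(T),M)^2}
\]
and abbreviate $\langle F\rangle=\Su[\hh(S)^2\,w(T_S)\,F]$. Inside these brackets, $T$ means $T_S$. Note that $w(T)$ increases when $T$ loses mass, and that $|T|_A\,w(T)\le M^{-2}$. For a joint $z$ of $T$, let $\ell_z$ be the smaller of the two values $|T'|_A$, where $T'$ is a piece of $T-z$.

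\begin{lemma}\label{lem:upper}
We have
\[
\frac{\En}{r}+\Big\langle\sum_{z\text{ joint of }T}\frac{\kappa_z-1}{k}\min(\ell_z,M)\Big\rangle\lesssim\lambda_M\En+\frac{\En}{M}+X .
\]
\end{lemma}

\begin{proof}
Call each vertex of $A$ \emph{heavy} independently with probability $1/(2M)$. Obtain $\widetilde m$ from $m$ by adding $M$ to the mass of each heavy vertex. For $m'\in\{m,\widetilde m\}$, let
\[
\mathcal R(m')=\Su\Big[\sum_z(\kappa_z-1)R(S,z)\Big],
\]
where $z$ runs over the joints of the trees in $S$ and~\eqref{eq:rem} is computed with $m'$. Since $h$ ignores $B$, the value $R(S,z)$ does not depend on the new color of $z$. We bound $\mathcal R(m)+\E\,\mathcal R(\widetilde m)$ from both sides.

\textbf{The upper bound.} For a family $g=(g_\alpha)$ of functions, define the positive semidefinite forms
\[
N(g)=\sum_\alpha\|g_\alpha\|^2,\qquad W(g)=\sum_{a\in[k]}\Big\|\sum_{\alpha\ni a}g_\alpha\Big\|^2\le2kN(g).
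\]
As $h$ is a minimizer, $\sum_\alpha L^M_\alpha h-k\lambda_Mh$ is orthogonal to all functions of $\sigma_A$. These functions form the kernel of $\sum_\alpha\Pi_\alpha$. So there is a $\varphi$ such that the functions $g_\alpha=L_\alpha^Mh+\Pi_\alpha\varphi$ sum to $k\lambda_Mh$.

We have $g_\alpha=\lim_{\eps\to0}(L_\alpha^M+\Pi_\alpha/\eps)(h+\eps\varphi)$. For disjoint pairs, these operators commute and are positive semidefinite. Hence $\langle g_\alpha,g_\beta\rangle\ge0$ when $\alpha\cap\beta=\emptyset$, and
\begin{equation}\label{eq:W}
W(g)-N(g)\le\Big\|\sum_\alpha g_\alpha\Big\|^2=k\lambda_M\En .
\end{equation}
Also $N(g)\le\En+N_0$, where $N_0=\sum_\alpha\|\Pi_\alpha\varphi\|^2$.

Let $g'_\alpha=L'_\alpha h+\Pi_\alpha\varphi$, where $L'_\alpha$ is the untruncated operator with masses $m'$. For each triple $\Gamma$ of colors, condition on $\sigma^{-1}(\Gamma)$ and on the colors outside this set, and apply Lemma~\ref{lem:rem} to the induced subgraph. Then average, and sum over $\Gamma$.

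The left sides add up to $W(g')+(k-4)N(g')$. An $\alpha$-tree $T$ with $e_c$ edges to vertices of color $c$ has slack $(|T|+2-e_c)/2$ in the triple $\alpha\cup\{c\}$. Since $\sum_ce_c\le(\Delta-2)|T|+2$, these slacks add up to at least $k-3+s|T|/2$. For a loose set, we use this bound with one fixed loose vertex as $T$. A joint $z$ has degree two in exactly $\kappa_z-1$ of the triples. Altogether,
\[
W(g')-N(g')\ge\frac s2\,\Su\Big[|T_S|\frac{\hh(S)^2}{m'(S)^2}\Big]+\frac s2N_0+\mathcal R(m'),
\]
with $T_S$ chosen according to $m'$. When $m'=m$, the first term on the right is at least $s\En/4$.

Put $d=g'-g$. For $\eps=1/32$ we have $W(g')\le(1+\eps)W(g)+(1+1/\eps)W(d)$ and $N(g')\ge(1-\eps)N(g)-N(d)/\eps$. By~\eqref{eq:W},
\[
W(g')-N(g')\le2k\lambda_M\En+\frac{\En+N_0}{16}+O(k)\,N(d).
\]
The sets with $m(S)>M$ contribute at most $X$ to $N(d)$. A set with $m(S)\le M$ contributes only if its lightest tree under $m$ has a heavy vertex. This has probability at most $m(S)/M$, and the contribution is then at most $\hh(S)^2/m(S)^2$. So $\E N(d)\le X+\En/M$ for both choices of $m'$. Adding the two resulting inequalities and using $s\ge2$ gives
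\begin{equation}\label{eq:upper}
s\En+\mathcal R(m)+\E\,\mathcal R(\widetilde m)\lesssim k\,(\lambda_M\En+\En/M+X).
\end{equation}

\textbf{The lower bound.} Fix $\sigma$, $\alpha$, an active set $S$, and a joint $z$ of $T=T_S$, where $T_S$ is chosen according to $m$. Let $T',T''$ be the pieces, with $|T'|_A=\ell_z=\ell$. Write $x=m(T)$ and $\bar x=\max(x,M)$. Then $\ell\le m(T')\le2\ell$ and $|T''|_A\ge\max(\ell,x/4)$.

For masses $m'$, put $u=m'(T')$ and $v=m'(T'')$. If $u\le m(T')+\ell$, then $u\le x<m'(S-T)$. In that case $R(S,z)$ includes the term
\[
\frac{(\hh(S')-t\,\hh(S))^2}{u(u+v)},\qquad\text{with }t\in\Big\{0,\frac u{u+v}\Big\}.
\]
For $m'=m$ we have $t=t_0:=m(T')/x$, and the denominator is smallest for this choice.

Suppose that, with probability at least $P$, the masses $\widetilde m$ satisfy $u\le m(T')+\ell$, $u(u+v)\le U$ and $|t-t_0|\ge\eta$. Then the term for $m$ plus the expected term for $\widetilde m$ is at least $P\eta^2\hh(S)^2/(2U)$. We claim that we can take $P\eta^2/U\gtrsim\min(\ell,M)\,w(T)$.

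If $\ell\le M$, then $T'$ has no heavy vertex with probability at least $1/2$. The number of heavy vertices in $T''$ is binomial, with mean between $x/(8M)$ and $x/(2M)$. So $\bar x/16\le v-m(T'')\le4\bar x$ with probability $\gtrsim x/\bar x$. When both events occur, $t\le\frac{16}{17}t_0$. Thus $P\gtrsim x/\bar x$, $U\lesssim\ell\bar x$ and $\eta\gtrsim\ell/x$, as required.

If $\ell>M$, the number $Y$ of heavy vertices in $T'$ is binomial with mean $\ell/(2M)>1/2$. For every real $y$, with probability $\gtrsim1$ we have both $Y\le\ell/M$ and $|Y-y|\gtrsim\sqrt{\ell/M}$. (Use the values $0$ and $1$ if the mean is bounded, and the central limit theorem if it is large.) Independently, $x/4\le v\le2x$ with probability at least $1/2$. For such $v$, the function $u\mapsto u/(u+v)$ has derivative $\gtrsim1/x$ on $[0,x]$. Hence $|u/(u+v)-t_0|\gtrsim\sqrt{M\ell}/x$ and $u\le m(T')+\ell$ hold together with probability $\gtrsim1$. If $t=0$, then $|t-t_0|\ge\ell/x\ge\sqrt{M\ell}/x$ as well. Thus $P\gtrsim1$, $U\lesssim\ell x$ and $\eta^2\gtrsim M\ell/x^2$, as required.

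Summing over $(\sigma,\alpha,S,z)$ and using~\eqref{eq:upper} proves the lemma.
\end{proof}

\subsection{Available colors}

To use Lemma~\ref{lem:upper}, we need $\kappa_z$ to be of order $k$ under the weights $\hh(S)^2$. In this subsection $h$ is any function of $\sigma_A$. Let
\[
F_\ell=\Su\big[\hh(S)^2\,\mathbf 1_{|T_S|_A=\ell}\big].
\]
For a pair $\beta$, let $P_\beta$ average over the signs of all $\beta$-components that are single vertices of $A$. Then, for $M\ge2$,
\begin{equation}\label{eq:F1}
\sum_\beta\|h-P_\beta h\|^2\le F_1\le2\En_M(h).
\end{equation}

The \emph{$\alpha$-skeleton} of $\sigma$ is the colored subgraph induced by $\sigma^{-1}(\alpha)$, after removing the vertices of $B$ that have fewer than two neighbors in it. We identify an active set with the corresponding set of components of the skeleton.

To \emph{refresh} $\sigma$ is to resample it given $\sigma_A$ and the $\alpha$-skeleton. This does not change $\hh(S)$. In a refresh, the vertices of $B$ outside the skeleton get independent colors, and each is uniform on at least two colors. Indeed, a vertex with at most one $\alpha$-colored neighbor may take any available color. Any other may take any available color outside $\alpha$, and there are at least $(k-2)-(\Delta-2)\ge2$ of these. So Observation~\ref{obs:missing} applies to a refresh.

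For a nonempty set $Z\subseteq B$, let $\rho(Z)$ be the average of $k/\kappa_z$ over $z\in Z$.

\begin{lemma}\label{lem:avail}
Let the weights $\theta_Z\ge0$ depend only on $\alpha$, the $\alpha$-skeleton, $S$ and $Z$, and suppose that $\sum_Z\theta_Z\le\theta^*$ always. Then for every $t>0$,
\[
\Su\Big[\hh(S)^2\sum_Z\theta_Z\min\Big(1,\frac{\rho(Z)}t\Big)\Big]\lesssim\frac1t\,\Su\Big[\hh(S)^2\sum_Z\theta_Z\Big]+\theta^*F_1 .
\]
\end{lemma}

\begin{proof}
For $z\in Z$, put $\phi_{Z,z}=k/\big(|Z|\,\kappa_z\,(\rho(Z)+t)\big)$, so that $\sum_z\phi_{Z,z}=\rho(Z)/(\rho(Z)+t)$. It suffices to bound
\[
U=\Su\Big[\hh(S)^2\sum_{Z,z}\theta_Z\phi_{Z,z}\Big].
\]
Let $q$ be a large constant, and let $U_{\rm low}$ be the part of $U$ with $\kappa_z\le k/(5q)$. The rest of $U$ is at most $(5q/t)\,\Su[\hh(S)^2\sum_Z\theta_Z]$.

Fix $\alpha$, and choose disjoint pairs $\beta_1,\dots,\beta_q$ uniformly from $[k]\setminus\alpha$. Start from $\sigma_0\sim\mu$. Obtain $\sigma_i$ from $\sigma_{i-1}$ by a refresh, followed by resampling the signs of all $\beta_i$-components that are single vertices of $A$. These steps preserve $\mu$ and the $\alpha$-skeleton. In particular, $\sigma_q\sim\mu$ is independent of the pairs.

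Say that $z$ \emph{fails} if no color of $\bigcup_i\beta_i$ is available at $z$ in $\sigma_q$. Given any $\sigma_q$ with $\kappa_z\le k/(5q)$, the vertex $z$ fails with probability at least $1/2$.

On the other hand, given any $\sigma_0$, it fails with probability at most $(1-c_0)^q$, where $c_0>0$ does not depend on $q$. To see this, condition on the history before step $i$, and write $\beta_i=\{c,c'\}$. At least $0.9k$ colors remain to choose from. At most $k/4$ colors occur more than three times on the neighbors of $z$. Suppose that $c$ is not one of them. By Observation~\ref{obs:missing}, all but $3k/8$ colors $c'$ are, with probability at least $4^{-8}$, available at every $c$-colored neighbor of $z$ after the refresh. If this happens and $c'$ also occurs at most three times around $z$, then with probability at least $2^{-6}$ the resampling makes $c$ available at $z$. Later steps do not undo this.

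Between $\sigma_0$ and $\sigma_q$, each $\kappa_z$ with $z\in B$ changes by at most $2q$, hence by a factor of at most $q+1$. So $\phi_{Z,z}$ changes by a factor of at most $(q+1)^2$. Write $\hh_i(S)$ for the coefficient at $\sigma_i$. Using $\hh_q^2\le2\hh_0^2+2(\hh_q-\hh_0)^2$ on the event that $z$ fails, we get
\[
\tfrac12U_{\rm low}\le2(q+1)^2(1-c_0)^q\,U+2\theta^*\sum_\alpha\E\sum_S\big(\hh_q(S)-\hh_0(S)\big)^2 .
\]
Flips of $\beta_i$-components commute with flips of $\alpha$-components. By Parseval's identity,
\[
\E\sum_S\big(\hh_i(S)-\hh_{i-1}(S)\big)^2\le2\,\E_{\beta_i}\|h-P_{\beta_i}h\|^2\lesssim F_1/k^2 .
\]
So the last term is $O(q^2\theta^*F_1)$. Choose $q$ with $(q+1)^2(1-c_0)^q\le1/8$. Then $U_{\rm low}\le U/2+O(\theta^*F_1)$, and the lemma follows.
\end{proof}

Taking each $Z$ to be a single vertex and $t$ to be a large constant gives the following.

\begin{corollary}\label{cor:avail}
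For weights $\theta_z$, $z\in B$, as in Lemma~\ref{lem:avail},
\[
\Su\Big[\hh(S)^2\sum_z\theta_z\Big]\lesssim\Su\Big[\hh(S)^2\sum_z\theta_z\frac{\kappa_z-1}k\Big]+\theta^*F_1 .
\]
\end{corollary}

\subsection{Counting joints}

We return to the setting of Lemma~\ref{lemma:main}. Let $K=\lfloor M^{1/5}\rfloor$, which is large when $M_0$ is large.

Let $x$ be a vertex of a tree $T$ that belongs to the skeleton. The \emph{branches} at $x$ are the components of $T-x$ that meet $A$. Order them by their numbers of vertices in $A$, say $\ell_1\ge\ell_2\ge\cdots$, breaking ties by a fixed order on $A$. The $i$th branch is \emph{spare} if $i\ge3$ and $\ell_i\le K$. Let $j(x)$ be the number of spare branches. Let $\nu(x)=\min(\ell_2,K)$, with $\nu(x)=0$ if there are fewer than two branches. Removing a spare branch at $x$ lowers $j(x)$ by one and does not change $\nu(x)$. Sums over $x\in T$ below run over skeleton vertices.

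\begin{claim}\label{claim:tree}
Let $T$ be a tree and $\ell=|T|_A$.
\begin{enumerate}
\item[(a)] If $\ell\ge2K$, then $\ \ell\ln K\le\sum_{x\in T}(j(x)+3)\min(j(x)+3,K)\,\nu(x)$.
\item[(b)] $\sum_{x\in T\cap A}\nu(x)\le\ell+\sum_{z\in T\cap B}(j(z)+1)\,\nu(z)$.
\item[(c)] $\sum_{z\in T\cap B,\ j(z)=0}\nu(z)\le\ell+\sum_{z\text{ joint}}\nu(z)$.
\end{enumerate}
\end{claim}

\begin{proof}
Root the skeleton of $T$ at a vertex whose branches each have at most $\ell/2$ vertices of $A$. At every other vertex, the branch containing the root is a largest one. Let $t_x$ be the number of vertices of $A$ in the subtree of $x$. Split these vertices into \emph{parts}: one for each child, and one for $x$ itself if $x\in A$. At most $j(x)+3$ parts have size at most $K$.

(a) Let $\phi(t)=t\max(0,\ln(K/t))$, so $\phi\le K$. Let $\delta_x$ be the sum of $\phi$ over the sizes of the parts, minus $\phi(t_x)$. The $\delta_x$ add up to $\ell\ln K$, and they vanish at the leaves. Let $x$ be any other vertex, and write $j=j(x)$ and $\nu=\nu(x)\ge1$.

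If $t_x\le K$, there are at most $\min(j+3,K)$ parts, each of size at most $\nu$. Then $\delta_x\le t_x\ln\min(j+3,K)$ and $t_x\le(j+3)\nu$, which is enough.

If $t_x>K$, then $\delta_x\le(j+3)K$, and it suffices to check that $K\le(j+3)\nu$. This is clear if $\nu=K$. Otherwise there are $j+1$ branches besides the largest, each of size at most $\nu$. Together with $x$, they contain at least $K$ vertices of $A$.

(b) The root contributes at most $\ell$. Any other $x\in A$ with $\nu(x)>0$ has a child $z\in B$ such that $\nu(x)=\min(t_z,K)\le(j(z)+1)\nu(z)$.

(c) If $j(z)=0$ and $z$ is not a joint, then $z$ has at least three branches, all of size more than $K$. The edges with more than $K$ vertices of $A$ on both sides form a subtree with at most $\ell/K$ leaves. So there are at most $\ell/K$ such vertices $z$.
\end{proof}

Next we show that, on average, a vertex has few spare branches. Fix one of the two sides, and let $\Phi_j=\langle\sum_x\nu(x)\rangle$, where $x$ runs over the vertices of $T$ on that side with $j(x)=j$.

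\begin{claim}\label{claim:prune}
For each side and all numbers $\gamma_j\in[0,K]$,
\[
\sum_{j\ge1}j\gamma_j\Phi_j\lesssim\sum_{j\ge1}\gamma_j\Phi_{j-1}+\frac\En M .
\]
\end{claim}

\begin{proof}
A \emph{pruning} of $T=T_S$ is a pair $(x,y)$, where $x$ is on the chosen side and $y$ is its neighbor in a spare branch $Y$. Give it weight $\theta=w(T)\gamma_{j(x)}\nu(x)\le K^2w(T)$. The prunings of one tree have total weight at most $\theta^*=4K^2/M^2$. The left side of the claim is
\[
\Theta=\Su\Big[\hh(S)^2\sum_{(x,y)}\theta\Big].
\]
We will recolor $y$ with an \emph{admissible} color $c$, and count these moves in both directions.

\textbf{There are many admissible colors.} If $y\in B$, a color is admissible if it is available at $y$ and not in $\alpha$. If $y\in A$, we add two conditions:
\begin{enumerate}
\item[(i)] $Y$ has at most $K^2$ vertices outside the skeleton, so that $|Y\cup\{x\}|\le2K^2$;
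\item[(ii)] at most $K^3$ neighbors of $Y\cup\{x\}$ have color $c$.
\end{enumerate}
Let $\Theta'$ be obtained from $\Theta$ by summing also over the admissible colors. We claim that
\begin{equation}\label{eq:many}
k\Theta\lesssim\Theta'+k\theta^*\En .
\end{equation}
For $y\in B$, this follows from Corollary~\ref{cor:avail} and~\eqref{eq:F1}.

For $y\in A$, refresh the coloring. By Observation~\ref{obs:missing}, the expected number of colors outside $\alpha$ that are available at $y$ is at least $(k/2-2)/16$. Let $Z$ be the set of neighbors of $Y\cap A$, so $|Z|\le Kk$. The expected number of vertices of $Y$ outside the skeleton is at most $\sum_{z\in Z}1/\kappa_z\le K\rho(Z)$. Hence (i) fails with probability at most $\min(1,\rho(Z)/K)$. When (i) holds, (ii) excludes at most $2k/K$ colors. The expected number of admissible colors is therefore at least
\[
\frac{k/2-2}{16}-\frac{2k}K-k\min\Big(1,\frac{\rho(Z)}K\Big).
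\]
Lemma~\ref{lem:avail} with $t=K$ now gives~\eqref{eq:many}.

\textbf{Transferring the coefficients.} If $y\in B$, recoloring $y$ does not change $h$, and we put $e_{\alpha,c}=0$.

Suppose that $y\in A$ and $\alpha=\{a,b\}$. Let $Q_a$ average over the signs of the $\{a,c\}$-components that are single vertices of $A$ at which $b$ is not available. Define $Q_b$ symmetrically. Given $\sigma_B$, these projections act on disjoint sets of vertices, so they commute. Put $e_{\alpha,c}=h-Q_aQ_bh$. Since $y$ has the neighbor $x$ in $T$, the function $h-e_{\alpha,c}$ does not change when $y$ is recolored $c$. Moreover,
\[
\|e_{\alpha,c}\|^2\le\|h-P_{\{a,c\}}h\|^2+\|h-P_{\{b,c\}}h\|^2 .
\]
So in both cases, by~\eqref{eq:F1},
\begin{equation}\label{eq:err}
\sum_{\alpha,c}\|e_{\alpha,c}\|^2\lesssim k\En .
\end{equation}

In the notation of Observation~\ref{obs:cut}, $h=h^*+e-e^*$, where $e=e_{\alpha,c}$. Therefore $\Theta'\le3(\Theta_1+\Theta_2+\Theta_3)$, where $\Theta_1,\Theta_2,\Theta_3$ are obtained from $\Theta'$ by replacing $h$ with $h^*$, $e$ and $e^*$. Parseval's identity and~\eqref{eq:err} give $\Theta_2\lesssim k\theta^*\En$.

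\textbf{Counting backwards.} We bound $\Theta_1$ and $\Theta_3$ by Observation~\ref{obs:cut}. For a cube $Q'$ and a set $S'$, we need the total weight of the moves that have $S'$ as a successor. Such a move is determined by $y$, because $Y$ holds at most a third of $T\cap A$, so that $x$ is the neighbor of $y$ in the piece with the most vertices of $A$.

Let $T^*$ be a lightest tree of $S'$, with ties among loose vertices broken by a fixed rule. Since $T$ was the lightest tree of $S$, the tree $T^*$ is one of the pieces. Call $S'$ the \emph{main} successor if the only piece it contains is the one with $x$. That piece is heavier than $Y$, as it has at least twice as many vertices of $A$. So for every other successor, $T^*\subseteq Y$.

Consider $\Theta_1$, where only active sets $S'$ contribute. If $S'$ is the main successor, then $x\in T^*$ has one spare branch fewer than before and the same $\nu(x)$. Also $w(T)\le w(T^*)$, and there are at most $\Delta$ choices of $y$ for each $x$. These terms add up to at most $\Delta\sum_j\gamma_j\Phi_{j-1}$.

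For the other successors, $m(S')\le2K$. If $y\in B$, then $y$ is adjacent to one of the at most $K$ vertices of $T^*\cap A$. If $y\in A$, then $y$ is adjacent to $T^*$, which has at most $2K^2$ vertices by (i). These terms add up to at most
\[
2K^2\Delta\cdot\frac{K^2}{M^2}\cdot\Su\big[\hh(S)^2\mathbf 1_{m(S)\le2K}\big]\lesssim\frac{kK^5\En}{M^2}.
\]

Now consider $\Theta_3$, with $y\in A$ and with $\alpha$ and $c$ fixed. For a main successor, there are at most $|T^*|_A$ choices of $x$. By (ii), each gives at most $K^3+1$ choices of $y$, of weight at most $K^2w(T^*)$. For the other successors, (ii) leaves at most $K^3+1$ choices of $y$ in all. In both cases the total weight is $O(K^5/M^2)$. Parseval's identity and~\eqref{eq:err} give $\Theta_3\lesssim kK^5\En/M^2$.

Since $K^5\le M$, the claim follows from~\eqref{eq:many}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:main}]
Applying Claim~\ref{claim:prune} with a single nonzero $\gamma_j$ gives $\Phi_j\lesssim\Phi_{j-1}+\En/M$. Next take $\gamma_j=\min(j+3,K)$. Since $\gamma_{j+1}\le2\gamma_j$, the terms on the right whose index exceeds a large constant can be absorbed into the left side. The remaining terms are bounded by the first inequality. So on each side,
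\[
\sum_{j\ge0}(j+3)\min(j+3,K)\,\Phi_j\lesssim\Phi_0+\En/M .
\]
We use this on side $A$, then Claim~\ref{claim:tree}(b), then this on side $B$, and then Claim~\ref{claim:tree}(c). Together they bound the right side of Claim~\ref{claim:tree}(a), and give
\[
\ln K\cdot\big\langle|T|_A\mathbf 1_{|T|_A\ge2K}\big\rangle\lesssim\Big\langle\sum_{z\text{ joint}}\nu(z)\Big\rangle+\big\langle|T|_A\big\rangle+\frac\En M .
\]
The bracket on the left is at least $X/2$, and $\langle|T|_A\rangle\le X+\En/M$. For a joint, $\nu(z)\le\min(\ell_z,M)$. Corollary~\ref{cor:avail}, with $\theta_z=w(T)\nu(z)$ on the joints and $\theta^*=K/M^2$, and then Lemma~\ref{lem:upper} give
\[
\frac\En r+X\ln M\lesssim\lambda_M\En+\frac\En M+X .
\]
If $M_0$ is large enough, the last term can be absorbed into the left side.
\end{proof}

\subsection{Comparison with the Glauber dynamics}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
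We have $\En_M(h)\le\sum_{\ell\le M}F_\ell$.

\textbf{Reducing to $F_1$.} Let $\ell\ge2$. For each $S$ with $|T_S|_A=\ell$, let $z$ be the first vertex of $B$ in the skeleton of $T_S$. Corollary~\ref{cor:avail} gives
\[
F_\ell\lesssim\frac1k\,\Su\big[\hh(S)^2(\kappa_z-1)\mathbf 1_{|T_S|_A=\ell}\big]+F_1 .
\]
Recolor $z$ in each of the $\kappa_z-1$ ways, and apply Observation~\ref{obs:cut}, with $h^*=h$. The lightest tree of a successor is a piece with fewer than $\ell$ vertices of $A$, and $z$ is adjacent to one of them. So each successor arises at most $\ell\Delta$ times, and $F_\ell\lesssim\ell\sum_{i<\ell}F_i$. It remains to show that $F_1\lesssim k\D(f)$.

\textbf{Reducing to single-site moves.} Fix $u\in A$ and the colors on $A\setminus\{u\}$. Let $\pi_a$ be the probability of seeing these colors together with $\sigma(u)=a$, and let $h_a$ be the corresponding value of $h$. Let $\pi_{ac}$ be the probability that, in addition, $c$ is available at $u$. Then $\pi_{ac}=\pi_{ca}$. We write $\sum'$ for a sum over $u$ and over the colors on $A\setminus\{u\}$.

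Flipping a tree whose only vertex in $A$ is $u$ is a bijection between colorings. Hence
\[
F_1\le\sum\nolimits'\sum_{a,b}\min(\pi_a,\pi_b)(h_a-h_b)^2 .
\]
By Observation~\ref{obs:missing}, for each $a$ we have $\pi_{ac}\ge4^{-4}\pi_a$ for all but $k/4$ colors $c$. At least $k/2$ colors $c$ have this property for both $a$ and $b$. Averaging $(h_a-h_b)^2\le2(h_a-h_c)^2+2(h_b-h_c)^2$ over these colors gives
\[
F_1\lesssim\sum\nolimits'\sum_{a,c}\pi_{ac}(h_a-h_c)^2 .
\]

\textbf{Passing from $h$ to $f$.} Let $f_{ac}$ be the mean of $f$ on the event that defines $\pi_{ac}$. Write
\[
h_a-h_c=(h_a-f_{ac})+(f_{ac}-f_{ca})+(f_{ca}-h_c).
\]
By Jensen's inequality, the middle terms contribute at most
\[
\sum_{u\in A}\E\sum_{c\text{ available at }u}\big(f(\sigma)-f(\sigma^{u\to c})\big)^2\le2k\D(f).
\]
For the outer terms, condition on $\sigma_A$, and let $z_1,\dots,z_d$ be the neighbors of $u$. Let $p_i\le1/2$ be the probability that $z_i$ has color $c$. Let $I_i$ be the event that none of $z_1,\dots,z_i$ has color $c$, and let $e_i=\E[\mathbf 1_{\sigma(z_i)=c}(f-P_{z_i}f)^2]$. By independence,
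\[
\E[f\mid I_i]-\E[f\mid I_{i-1}]=-\frac{\E[\mathbf 1_{\sigma(z_i)=c}(f-P_{z_i}f)\mid I_{i-1}]}{1-p_i}.
\]
By Cauchy--Schwarz, the square of this difference times $\Pr[I_d]$ is at most $2e_i\cdot p_i\prod_{l>i}(1-p_l)$. The numbers $p_i\prod_{l>i}(1-p_l)$ add up to at most $1$. A second use of Cauchy--Schwarz gives
\[
\Pr[I_d]\,\big(\E[f\mid I_d]-\E f\big)^2\le2\sum_ie_i .
\]
Summing over $c$ and $u$ and averaging over $\sigma_A$, we get $\sum'\sum_{a,c}\pi_{ac}(h_a-f_{ac})^2\le2\Delta\D(f)$. Thus $F_1\lesssim k\D(f)$.
\end{proof}

\section{The sampling algorithm}\label{sec:alg}

To sample a coloring, give $A$ color $1$ and $B$ color $2$, and run the Glauber dynamics.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, the coloring is within total variation distance $\delta$ of uniform after
\[
O\Big(nr(1+\ln r)^C\big(n\ln k+\ln\delta^{-1}\big)\Big)
\]
steps.
\end{corollary}
\begin{proof}
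There are at most $k^n$ colorings, so $\lceil\trel\ln(k^n/\delta)\rceil$ steps suffice~\cite[Chapter 12]{LPW}.
\end{proof}

Our bound is nearly tight for the relaxation time only. The extra factor $n\ln k$ in the mixing time should probably be about $\ln n$, but a spectral gap cannot show this.

The logarithmic factor in Theorem~\ref{thm:main} arises because we find only $\Omega(\ln M)$ cuts above a typical vertex. Finding $(\ln M)^{1+\eps}$ cuts would make the product of the losses converge.

Finally, we expect the same bound to hold on all graphs. Our proof needs bipartiteness, because it uses an independent set of massless vertices that meets every edge.

\end{document}
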